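# $L^p$ boundary value problems in Lipschitz domains for oscillating coefficients with arbitrary frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove uniform nontangential maximal function estimates for the Dirichlet, regularity and Neumann problems in Lipschitz and $C^1$ domains, for elliptic systems with coefficients $B(x/\varepsilon_1,\dots,x/\varepsilon_n)$ or $B(Mx)$. Here $B$ is periodic and Dini continuous. The constants do not depend on the scales $\varepsilon_i$ or on the matrix $M$, so neither scale separation nor a Diophantine condition is needed. More generally, it suffices that the set of translates of the coefficients have integrable metric entropy.

## 1. Introduction

Let $d\ge2$, $m\ge1$ and $\mathcal L=-\operatorname{div}(A\nabla)$. The coefficients $A(x)$ are real linear maps of $\mathbb R^{m\times d}$, measurable in $x\in\mathbb R^d$, with
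$$A\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A\xi|\le\mu^{-1}|\xi|.$$
Let $\Omega$ be a bounded Lipschitz domain with connected boundary and outer normal $\nu$. Let $N$ be the nontangential maximal operator. For weak solutions $u\in H^1(\Omega)$ of $\mathcal Lu=0$, consider the following estimates on $\partial\Omega$:
$$(D_p)\ \ \|Nu\|_p\le C\|u\|_p,\qquad (R_p)\ \ \|N\nabla u\|_p\le C\|\nabla_{\tan}u\|_p,\qquad (N_p)\ \ \|N\nabla u\|_p\le C\|\nu\cdot A\nabla u\|_p .$$
We take Lipschitz Dirichlet data and bounded Neumann data. The solution operators then extend by density.

**The problem.** Do these estimates hold uniformly for multiscale coefficients with arbitrary scales, and for quasiperiodic coefficients with arbitrary frequencies?

### Previous results

*One periodic scale.* For $A=B(x/\varepsilon)$ with $B$ periodic and Hölder continuous, uniform estimates in $C^{1,\alpha}$ domains are due to Avellaneda–Lin [AL] and Kenig–Lin–Shen [KLS]. Xu–Zhou [XZ] added lower-order terms. In Lipschitz domains, Kenig–Shen treated symmetric equations [KS1], and symmetric systems with $p=2$ [KS2]. Shen–Zhuge [SZ] recently obtained all $1<p<\infty$ in $C^1$ domains for symmetric scalar equations. These proofs in nonsmooth domains use a difference operator that requires exact periodicity.

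*Almost periodic coefficients.* Armstrong–Shen [AS] proved Lipschitz estimates when the modulus of almost periodicity decays like a large enough power of $1/\log R$. Zhuge [Z] obtained $L^2$ Rellich estimates in Lipschitz domains. These reach the microscopic scale under a much stronger hypothesis, which gives bounded correctors and the convergence rate $O(\varepsilon)$.

*Arbitrary scales or frequencies.* Niu–Zhuge [NZ] proved uniform $W^{1,p}$ estimates in $C^1$ domains. Niu–Wang–Xu–Zhuge [NWXZ] very recently proved the uniform interior Lipschitz estimate for Hölder continuous $B$. For infinitely many scales, Shen–Xu–Zhuge [SXZ] proved Lipschitz estimates under a separation condition.

To our knowledge, $(D_2)$, $(R_2)$ and $(N_2)$ in Lipschitz domains were open for arbitrary frequencies, even for a symmetric scalar equation with two scales.

### Results

Put
$$\varrho(y,z)=\|A(\cdot+y)-A(\cdot+z)\|_\infty,\qquad \rho(r,R)=\sup_{|y|\le R}\,\inf_{|z|\le r}\varrho(y,z),\qquad [A]=\sum_{r\in2^{\mathbb Z}}\rho(r,2r).$$
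We have $\rho(r,R)\le\rho(r,r')+\rho(r',R)$. Hence a dilation changes $[A]$ by a factor of at most 2. Translations, rotations and passage to $A^*$ leave it unchanged.

**Theorem 1.** Suppose $[A]<\infty$. There is $\gamma>0$, depending only on $d,m,\mu,\Omega$, with the following properties.

- **(a)** If $A=A^*$, then $(R_p)$, $(N_p)$ and $(D_{p'})$ hold for $2\le p<2+\gamma$. If also $m=1$ or $d\le3$, they hold for $1<p<2+\gamma$.
- **(b)** If $m=1$, then $(R_p)$ and $(D_{p'})$ hold for $1<p<2+\gamma$ without symmetry.
- **(c)** If $\Omega$ is $C^1$, all three estimates hold for every $1<p<\infty$ and every $m$, without symmetry.

The constants depend only on $d,m,\mu,p,\Omega$ and an upper bound for $[A]$.

**Theorem 2.** Let $P(s)$ be the largest number of translates of $A$ whose mutual $L^\infty$ distances exceed $s$. Then
$$[A]\le3\int_0^\infty\log_2P(s)\,ds.$$
In particular, let $B$ be $\mathbb Z^\ell$-periodic with modulus of continuity $\omega$ in the maximum norm. Then for **every** real $\ell\times d$ matrix $M$,
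$$[B(M\,\cdot)]\le3\ell\sum_{k\ge0}\omega(2^{-k}).$$

Together these theorems answer the problem affirmatively. The multiscale case is $Mx=(x/\varepsilon_1,\dots,x/\varepsilon_n)$. Along the way we prove the following extension of the interior estimate in [NWXZ] to a larger class of coefficients. Write $\langle f\rangle_U=(|U|^{-1}\int_U|f|^2)^{1/2}$.

**Theorem 3.** If $[A]<\infty$ and $\mathcal Lu=F$ in $B_{2r}$, then
$$\|\nabla u\|_{L^\infty(B_r)}\le Ce^{C[A]}\big(\langle\nabla u\rangle_{B_{2r}}+r\|F\|_{L^\infty(B_{2r})}\big),\qquad C=C(d,m,\mu).$$

Two further classes of coefficients are covered.

- *Almost periodic fields.* It suffices that $A$ be Dini continuous and $\int_1^\infty\rho(R,\infty)\,dR/R<\infty$. For example, $\rho(R,\infty)\lesssim(\log R)^{-1-\sigma}$ is enough. The estimates for $A(x/\varepsilon)$ are then uniform in $\varepsilon$.
- *Infinitely many arbitrary scales.* Let $A=\sum_kB_k(x/\varepsilon_1,\dots,x/\varepsilon_k)$, with $B_k$ periodic and $\|B_k\|_{C^\tau}\lesssim k^{-2-\sigma}$. Truncating the series gives $\log P(s)\lesssim s^{-1/(1+\sigma)}\log(1/s)$ for small $s$, whatever the $\varepsilon_k$ are.

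For $m=1$ the ranges of $p$ are those known to be sharp for the Laplacian. We do not treat lower-order terms, or $p<2$ for systems in general Lipschitz domains when $d\ge4$.

### Method

The key idea of [XZ], which goes back to [ASm, S2], is to approximate a solution by constant-coefficient solutions at every scale and to sum the errors. Near the boundary, a crude approximation based on layer and co-layer estimates is enough.

Two obstacles arise here. No single homogenized operator describes all scales. Also, boundary Lipschitz estimates are false in Lipschitz domains, so the iteration cannot be run point by point. We therefore make the approximations simultaneously on a Whitney decomposition, each with its own effective tensor. We glue them with a Cauchy formula and sum the errors in the norm $\|N(\cdot)\|_p$. This handles any range of scales on which the total error is small, and Theorem 2 shows that a bounded number of such ranges suffices.

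Throughout, "dyadic" means belonging to $2^{\mathbb Z}$, and sums over $\lambda$ are over dyadic numbers. We write $\mathcal L_a=-\operatorname{div}(a\nabla)$, and $\mathcal M$ is the Hardy–Littlewood maximal operator on the boundary. Suprema of measurable functions are essential suprema.

## 2. Proof of Theorem 2

Fix $s>0$. Let $P(s,R)$ be the largest cardinality of a subset of $\overline B_R$ whose mutual $\varrho$-distances exceed $s$.

Suppose $\rho(r,2r)>s$. Choose $|y|\le2r$ with $\varrho(y,z)>s$ for all $|z|\le r$, and let $X\subset\overline B_{r/2}$ realize $P(s,r/2)$. For $x,x'\in X$,
$$\varrho(x+y,x')=\varrho(y,x'-x)>s.$$
Thus $X\cup(X+y)$ is separated, and $P(s,4r)\ge2P(s,r/2)$. Since $1\le P(s,R)\le P(s)$, this happens for at most $3\log_2P(s)$ dyadic values of $r$. Integrating in $s$ proves the first claim.

For $A=B(M\,\cdot)$, divide the torus into cubes of side $2^{-k}$. This gives $P(s)\le2^{k\ell}$ whenever $s\ge\omega(2^{-k})$. Hence $\log_2P(s)\le\ell\,\#\{k\ge0:\omega(2^{-k})>s\}$, and the second claim follows. ∎

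## 3. Effective tensors at every scale

Let $\mathcal C$ be the compact convex set of constant tensors with $a\xi\cdot\xi\ge\mu|\xi|^2$ and $|a|\le\Lambda$, where $\Lambda=\Lambda(d,m,\mu)$ is large. If $A$ is symmetric, we keep only the symmetric tensors in $\mathcal C$.

**Proposition 4.** For dyadic $r$ there are numbers $e(r)\ge0$ and Lipschitz maps $a_r:\mathbb R^d\to\mathcal C$ such that
$$e\lesssim1,\qquad \tfrac12e(r)\le e(2r)\le2e(r),\qquad\sum_re(r)\lesssim[A],\tag{1}$$
$$r|\nabla a_r|+|a_r-a_{2r}|\lesssim e(r).\tag{2}$$
Moreover, if $\mathcal Lu=0$ in $B=B(x,r)$ and $\varphi\in C_c^2(B;\mathbb R^{m\times d})$, then
$$\Big|\frac1{|B|}\int(A-a_r(x))\nabla u\cdot\varphi\Big|\lesssim e(r)\,r^2\|\nabla^2\varphi\|_\infty\langle\nabla u\rangle_B.\tag{3}$$
The constants depend only on $d,m,\mu$.

We compare translates of regularized correctors, as in [S1]. The frequency splitting of the flux parallels [NWXZ], but it needs neither a torus nor $W^{1,p}$ estimates.

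*Proof.* Let $K=K(d)$ be a large power of 2, and set
$$\tilde\rho(\lambda)=\rho(\lambda/K,K\lambda),\qquad e(r)=\sum_\lambda\min(\lambda/r,r/\lambda)\,\tilde\rho(\lambda).$$
Subadditivity of $\rho$ gives (1). We construct $a_1$, and $a_r$ is defined by rescaling. Write $e=e(1)$ and $\|f\|_*=\sup_x\|f\|_{L^2(B(x,1))}$.

*Correctors.* The equation $w-\operatorname{div}(A^*\nabla w)=f+\operatorname{div}g$ has a unique uniformly locally $H^1$ solution, and
$$\|w\|_*+\|\nabla w\|_*\lesssim\|f\|_*+\|g\|_*.\tag{4}$$
This standard estimate follows by testing with $w\exp(-c|x-x_0|)$. For $|\xi|\le1$, let $\chi=\chi_\xi$ solve
$$\chi=\operatorname{div}q,\qquad q=q_\xi=A^*(\xi+\nabla\chi).$$
Applying (4) to differences of translates gives
$$\|T(\cdot+y)-T(\cdot+z)\|_*\lesssim\varrho(y,z)\qquad\text{for }T\in\{\nabla\chi,q\}.\tag{5}$$

*Frequency decomposition.* Choose a real Schwartz function $\phi$ whose Fourier transform equals 1 on $B_{1/2}$ and is supported in $B_1$. Let $P_\lambda$ be convolution with $\phi_\lambda=\lambda^{-d}\phi(\cdot/\lambda)$, and let $Q_\lambda=P_\lambda-P_{2\lambda}$. For $f=Q_\lambda T$ we have $P_{8\lambda}f=0$, so
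$$f=\int\phi_{8\lambda}(y)\,\big(f-f(\cdot-y)\big)\,dy.$$
For large $K$, the region $|y|>K\lambda$ contributes at most $\frac14\|f\|_*$. For $|y|\le K\lambda$, use (5) to replace $-y$ by some $|z|\le\lambda/K$, at a cost $C\tilde\rho(\lambda)$. Bernstein's inequality gives $\|f(\cdot+z)-f\|_*\le C_dK^{-1}\|f\|_*$. Absorbing these terms, we obtain
$$\|Q_\lambda\nabla\chi\|_*+\|Q_\lambda q\|_*\lesssim\tilde\rho(\lambda).$$

Now $\|Q_\lambda\chi\|_*\lesssim\lambda\|Q_\lambda\nabla\chi\|_*$, and also $Q_\lambda\chi=\operatorname{div}Q_\lambda q$. Thus $\|Q_\lambda\chi\|_*\lesssim\min(\lambda,\lambda^{-1})\tilde\rho(\lambda)$. Note that $\nabla P_\lambda q\to0$, and hence $P_\lambda\chi\to0$, as $\lambda\to\infty$. Put $\bar q=P_1q$ and $\sigma=\sum_{\lambda<1}\nabla\Delta^{-1}Q_\lambda q$. Summation gives
$$q=\bar q+\operatorname{div}\sigma,\qquad\|\chi\|_*+\|\sigma\|_*+\|\nabla\bar q\|_\infty\lesssim e.\tag{6}$$

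*The tensor.* Define $b_1(x)$ by $b_1(x)^*\xi=\bar q_\xi(x)$. Take a standard bump function $\theta\ge0$ in $B(x,1)$ with integral 1, and set
$$\beta(\xi,\xi')=\int\theta\,q_\xi\cdot(\xi'+\nabla\chi_{\xi'}).$$
Integration by parts and (6) give $\beta(\xi,\xi')=\bar q_\xi(x)\cdot\xi'+O(e)$. The form $\beta$ is bounded, and it is symmetric if $A$ is. It also satisfies
$$\beta(\xi,\xi)\ge\mu\int\theta|\xi+\nabla\chi_\xi|^2\ge(\mu-Ce)|\xi|^2.$$
Adding $Ce$ times the identity shows that $\operatorname{dist}(b_1(x),\mathcal C)\lesssim e$. Let $a_1(x)$ be the nearest point of $\mathcal C$ to $b_1(x)$. This projection is 1-Lipschitz, so $|\nabla a_1|\lesssim e$.

The corrector at scale 2 satisfies $\frac14\chi'=\operatorname{div}q'$. Therefore
$$\tfrac14(\chi-\chi')-\operatorname{div}A^*\nabla(\chi-\chi')=-\tfrac34\chi,$$
and $\|q-q'\|_*\lesssim e$. It follows that $(b_1-b_2)^*\xi=Q_1q+P_2(q-q')=O(e)$. This proves (2).

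*The flux estimate.* Let $u$ have mean zero in $B$, and let $\varphi\in C_c^2(B)$ be scalar. Test the equation for $u$ with $\varphi\chi$, and the equation for $\chi$ with $\varphi u$. This gives
$$\int\varphi\,(A-b_1(x))\nabla u\cdot\xi=\int A\nabla u\cdot(\chi\otimes\nabla\varphi)-\int\varphi\,u\cdot\chi-\int(u\otimes\nabla\varphi)\cdot(q-\bar q(x)).$$
Insert (6) and integrate the term containing $\sigma$ by parts. The result is $O(e\|\varphi\|_{C^2}\|u\|_{H^1(B)})$, which proves (3). ∎

## 4. Local approximation

Until Section 7, $\Omega=\{t>0\}$, where $t(x)=x_d-\psi(x')$ and $\|\nabla\psi\|_\infty\le L$. We identify $\partial\Omega$ with $\mathbb R^{d-1}$, equipped with the maximum norm. Set
$$\Delta(z,r)=\{|x'-z|<r\},\qquad D(z,r)=\{x'\in\Delta(z,r),\ 0<t<r\},$$
and abbreviate these to $\Delta_r,D_r$ when $z=0$. The cone at $z$ is $\Gamma(z)=\{|x'-z|<t(x)\}$. Define
$$Nf(z)=\sup_{\Gamma(z)}|f|,\qquad\mathcal AF(z)=\sum_\lambda\lambda\sup\{|F(x)|:\lambda\le t(x)<2\lambda,\ |x'-z|<\lambda\}.$$
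As usual, enlarging the aperture in $N$ or $\mathcal A$ changes their $L^p$ norms by a bounded factor. Also, $\int_0^\infty|F(z,\psi(z)+t)|\,dt\le\mathcal AF(z)$.

Fix one of the two boundary operators
$$\mathcal Bu=\nu\cdot A\nabla u\quad\text{(Neumann)},\qquad\mathcal Bu=\nabla_{x'}[u(x',\psi(x'))]\quad\text{(regularity)}.$$
Write $\mathcal B_a$ for the same operator with $a$ in place of $A$. For a ball $B$ of radius $r$, define the weak norm
$$\langle w\rangle_B^-=\sup\Big\{\frac1{|B|}\Big|\int w\cdot\varphi\Big|:\varphi\in C_c^2(B),\ r^2\|\nabla^2\varphi\|_\infty\le1\Big\}.$$

A *piece* $U$ is either a ball $B(x,r)$ or a box $D(z,r)$, with $r$ dyadic. The centre of a box is $x=(z,\psi(z))$. We obtain $kU$ by replacing $r$ with $kr$.

**Lemma 5.** Let $\mathcal Lu=F$ in $8U$. If $U$ is a box, let $\mathcal Bu=g$ on its base $\Delta(z,8r)$. Put $a=a_r(x)$, $E=\langle\nabla u\rangle_{8U}$, and
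$$Y=r\sup_{8U}|F|\quad\text{for a ball},\qquad Y=\langle|g|+\mathcal AF\rangle_{\Delta(z,8r)}\quad\text{for a box}.$$
There is a solution of $\mathcal L_ah=0$ in $4U$, with $\mathcal B_ah=0$ on the base if $U$ is a box, such that $\langle\nabla h\rangle_{4U}\lesssim E+Y$. For every $0<\kappa<1$,
$$r^{-1}\langle u-h\rangle_{3U}\lesssim(\kappa+C_\kappa e(r))E+C_\kappa Y,\tag{7}$$
$$\langle\nabla u\rangle_{\frac32U}\lesssim\langle\nabla h\rangle_{2U}+(\kappa+C_\kappa e(r))E+C_\kappa Y.\tag{8}$$
If $U$ is a ball, then also
$$r^{-1}\langle u-h\rangle^-_{4U}\lesssim e(r)E+Y.\tag{9}$$

*Proof.* Take $r=1$. By Lax–Milgram we can subtract from $u$ a function of $H^1$ norm $O(Y)$ so that $F=0$ and $g=0$. For a box this uses
$$\Big|\int F\cdot\varphi\Big|\le\int\mathcal AF\,\sup_t|\varphi|\,dx'\lesssim Y\|\varphi\|_{H^1}.$$
In the regularity case it also uses the vertically constant extension of the trace of $u$ minus its mean. After this reduction, put $J=(A-a)\nabla u$, so that $\mathcal L_au=\operatorname{div}J$.

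*Balls.* Let $\theta\in C_c^\infty(6U)$ equal 1 on $4U$. Solve $\mathcal L_aw=\operatorname{div}(\theta J)$ in $H_0^1(8U)$, and set $h=u-w$. Given $\varphi\in C_c^2(4U)$, solve $\mathcal L_{a^*}v=\varphi$ in $H^1_0(8U)$. Then
$$\int w\cdot\varphi=-\int J\cdot\theta\nabla v.$$
Interior Schauder estimates give $\|\theta\nabla v\|_{C^2}\lesssim\|\varphi\|_{C^2}$. So (2) and (3) imply (9). Mollifying $w$ at scale $\kappa$ gives (7).

*Boxes.* Let $V=H_0^1(4U)$ in the regularity case. In the Neumann case, let $V$ consist of the functions in $H^1(4U)$ that vanish on the top and sides. Find $w,v\in V$ such that
$$\int a\nabla w\cdot\nabla\varphi=-\int J\cdot\nabla\varphi,\qquad\int a\nabla\varphi\cdot\nabla v=\int w\cdot\varphi\qquad(\varphi\in V).$$
Then $h=u-w$ solves the required problem, and $\|w\|_2^2=-\int J\cdot\nabla v$.

Meyers' estimate applies after flattening the box and reflecting across its faces. It gives $\|\nabla v\|_q\lesssim\|w\|_2$ for some $q>2$, so $\nabla v$ is small in $L^2$ on a thin boundary layer. Away from that layer we have interior $H^2$ estimates. Cutting off and mollifying $\nabla v$ therefore produces a field $\varphi$, supported at distance at least $c_\kappa$ from $\partial(4U)$, with
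$$\|\nabla v-\varphi\|_2\le\kappa\|w\|_2,\qquad\|\varphi\|_{C^2}\le C_\kappa\|w\|_2.$$
A partition of unity and (1)–(3) give $|\int J\cdot\varphi|\le C_\kappa e(1)E\|w\|_2$. This proves (7).

In both cases, (8) follows from (7), Caccioppoli's inequality for $u-c$, and Poincaré's inequality for $h-c$. For a box in the regularity case, $c$ is the common constant trace of $u$ and $h$. Otherwise $c$ is the mean of $h$ on $2U$. ∎

**Lemma 6.** Let $a,a'\in\mathcal C$, and suppose $\mathcal L_ah=\mathcal L_{a'}h'=0$ in $B=B(x,r)$. Then
$$r^{-1}|h-h'|(x)+|\nabla h-\nabla h'|(x)\lesssim r^{-1}\langle h-h'\rangle_B^-+|a-a'|\langle\nabla h'\rangle_B.$$

*Proof.* Take $r=1$ and $w=h-h'$. On $\frac12B$, interior estimates give $|\mathcal L_aw|\lesssim|a-a'|\langle\nabla h'\rangle_B$. Let $\mathcal E_a$ be the fundamental solution of $\mathcal L_a$, and let $\theta\in C_c^\infty(B_{1/4})$ equal 1 near 0. Near $x$ we have
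$$w=(\theta\mathcal E_a)*\mathcal L_aw+k*w$$
with $k\in C_c^\infty(B_{1/4})$. Since $\theta\mathcal E_a\in W^{1,1}$, the claim follows. ∎

**Proof of Theorem 3.** After scaling, it suffices to bound $E(r)=\langle\nabla u\rangle_{B(x,8r)}$ for dyadic $r\le1$, when $u$ is a solution in $B(x,8)$. Let $h_r$ be given by Lemma 5 for $B(x,r)$, and put $T(r)=\sup_{B(x,2r)}|\nabla h_r|$. By (9) and Lemma 6,
$$T(r/2)\le T(r)+Ce(r)E(r)+Cr\|F\|_\infty.$$
By (8) with a small fixed $\kappa$,
$$E(r/8)\le CT(r)+\tfrac12E(r)+Ce(r)E(r)+Cr\|F\|_\infty.$$
Hence $E^*(r)=\max_{r\le\lambda\le1}E(\lambda)$ satisfies
$$E^*(r/8)\le C\big(E(1)+\|F\|_\infty\big)+C\sum_{r\le\lambda\le1}e(\lambda)E^*(\lambda).$$
Apply the discrete Gronwall inequality and (1), and let $r\to0$. ∎

From now on, constants may depend on an upper bound for $[A]$.

## 5. Constant-coefficient tools

### Singular integrals

Let $k$ be smooth away from 0, odd, and homogeneous of degree $1-d$. Put $\|k\|=\|k\|_{C^n(S^{d-1})}$, with $n=n(d)$ large. We use the Coifman–McIntosh–Meyer theorem in the following form [CMM, MT]. For $1<p<\infty$,
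$$\|N(k*(f\,d\sigma))\|_p\le C(d,p,L)\|k\|\,\|f\|_p,\tag{10}$$
where $d\sigma$ is surface measure. Nontangential limits exist almost everywhere and are given by the usual jump formula.

**Lemma 7.** If $F$ has bounded support and vanishes outside $\Omega$, then $\|N(k*F)\|_p\lesssim\|k\|\,\|\mathcal AF\|_p$ for $1<p<\infty$.

*Proof.* We may assume $\|k\|=1$ and, by approximation, that $F$ is bounded with compact support in $\Omega$. Since $\int|FG|\le\int\mathcal AF\cdot NG$, duality and (10) give
$$\|k*F\|_{L^q(\partial\Omega)}\lesssim\|\mathcal AF\|_q\qquad(1<q<\infty).$$

We now use Cotlar's argument. Given $x\in\Gamma(z)$, put $t=t(x)$, $F_1=F1_{D(z,Ct)}$ and $F_2=F-F_1$, with $C$ large. For every $\lambda$,
$$t\sup_{B(x,ct)}|F|+\lambda^{1-d}\int_{D(z,\lambda)}|F|\lesssim\mathcal M\mathcal AF(z).$$
The size and smoothness of $k$ therefore give, for $z'\in\Delta(z,t)$,
$$|k*F_1(x)|+|k*F_2(x)-k*F_2(z')|\lesssim\mathcal M\mathcal AF(z).$$
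Average over $z'$ and apply the $L^q$ bound to $F_1$, with $1<q<p$. This yields
$$N(k*F)\lesssim\mathcal M\big((k*F)|_{\partial\Omega}\big)+\mathcal M\big((\mathcal AF)^q\big)^{1/q},$$
and the lemma follows. ∎

### A Cauchy formula

Write $a=(a_{jk})$ in $m\times m$ blocks, and sum over repeated coordinate indices. Every field $H=(H_1,\dots,H_d)$ satisfies
$$\mathcal L_aH_l=-\partial_l(a_{jk}\partial_jH_k)-a_{jk}\partial_j(\partial_kH_l-\partial_lH_k).$$
Convolve with $\mathcal E_a$ and move the outer derivatives onto it. For compactly supported distributions $H$, this gives $H=\Phi_k^a*\partial_kH$. The kernels $\Phi_k^a$ are odd, homogeneous of degree $1-d$, and smooth in $(x,a)$ for $x\ne0$. When $H=\nabla V$, the curl terms vanish and $\Phi^a_k(x)\partial_kH(y)=\nabla\mathcal E_a(x)\mathcal L_aV(y)$.

Apply this to $H=1_\Omega\zeta\nabla V$, with $\zeta\in C_c^\infty(\mathbb R^d)$ and $V$ smooth up to the boundary. In $\Omega$ we obtain
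$$\zeta\nabla V=\Phi_k^a*(1_\Omega\partial_k\zeta\,\nabla V)-\Phi_k^a*(\nu_k\zeta\nabla V\,d\sigma)+\nabla\mathcal E_a*(1_\Omega\zeta\mathcal L_aV).\tag{11}$$

Two consequences extend to functions $V$ that are smooth in $\Omega$ and whose gradients have nontangential limits and a locally $L^p$ maximal function. To see this, apply them to $V(\cdot+\varepsilon e_d)$ and let $\varepsilon\to0$.

- If $\mathcal L_aV=0$, then (11) holds without its last term.
- If $V$ has bounded support, then $-\Phi_k^a*(\nu_k\nabla V\,d\sigma)$ is the gradient of a solution of $\mathcal L_ah=0$ in $\Omega$. For smooth $V$, that solution is $V-\mathcal E_a*(1_\Omega\mathcal L_aV)$.

### The local estimate

For $p\ge2$, we say that $(P_p)$ holds if the following is true, uniformly in $a\in\mathcal C$, $z$ and $r$. Whenever $h\in H^1(D(z,2r))$, $\mathcal L_ah=0$ and $\mathcal B_ah\in L^p$, the gradient $\nabla h$ has nontangential limits almost everywhere on $\Delta(z,r)$, and
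$$\|N(1_{D(z,r)}\nabla h)\|_p\lesssim\|\mathcal B_ah\|_{L^p(\Delta(z,2r))}+r^{(d-1)/p}\langle\nabla h\rangle_{D(z,2r)}.$$

**Lemma 8.**

1. If $\mathcal C$ consists of symmetric tensors, then $(P_p)$ holds for $2\le p<2+\gamma(d,m,\mu,L)$. The same is true without symmetry for the scalar regularity problem.
2. For each $p\ge2$, $(P_p)$ holds without symmetry if $L\le L_p(d,m,\mu)$.

*Proof.* (1) For constant symmetric $a$, the $L^2$ Neumann and regularity problems are solvable in bounded Lipschitz domains. The gradients have nontangential limits, and the constants in $(N_2)$ and $(R_2)$ depend only on $d,m$, ellipticity and the Lipschitz character [DKV, Ga, KS2]. Apply this in $D(z,\tau r)$ and average the squared estimate over $\tau\in(3/2,2)$. This gives $(P_2)$. For the scalar regularity problem, first replace $a$ by its symmetric part.

Now normalize $r=1$, $z=0$, and put $f=N(1_{D_{3/2}}\nabla h)\in L^2$. Consider a small cube $\Delta(y,\lambda)$. The contribution to $f$ from heights above $\lambda$ is bounded by a constant times the mean of $f$ on $\Delta(y,4\lambda)$. For lower heights, use $(P_2)$ and the standard embedding $\|G\|_{L^2(\Omega)}\lesssim\|NG\|_q$, where $q=2(d-1)/d<2$. We get
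$$\langle f\rangle_{\Delta(y,\lambda)}\lesssim\Big(\lambda^{1-d}\int_{\Delta(y,8\lambda)}f^q\Big)^{1/q}+\langle\mathcal B_ah\rangle_{\Delta(y,8\lambda)}.$$
Gehring's lemma with a right-hand side [Gi, Ch. V] and interior estimates give $(P_p)$ for $p$ slightly above 2.

(2) Let $T_\psi f$ be $\mathcal B_a$ applied to the single layer potential with density $f$. In the regularity case, contract the tangential gradient with the Riesz transforms, so that $T_\psi$ acts on $L^p(\mathbb R^{d-1};\mathbb R^m)$.

The operator $T_0$ is a smooth homogeneous Fourier multiplier of degree zero, and its symbol is injective. Indeed, by the energy identity, a decaying Fourier mode with zero data vanishes in the upper half-space. It then has zero trace, so it vanishes in the lower half-space, and its density is zero. By Mikhlin's theorem and compactness of $\mathcal C$, $T_0$ is uniformly invertible on $L^p$.

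For $L\le1$ we have $\|T_\psi-T_0\|\lesssim L$. To see this, use the jump formula and apply (10) on the graph of $\psi/L$ to the kernel $\nabla\mathcal E_a(x',Lx_d)-\nabla\mathcal E_a(x',0)$, cut off evenly near the vertical axis. Thus $T_\psi$ is invertible for small $L$.

For small $L$, the flattened system is also a small $L^\infty$ perturbation of a constant system. Hence the local boundary $W^{1,q}$ estimates hold for $2\le q\le3p$.

Normalize $r=1$, $z=0$, and the right side of $(P_p)$ to 1. Let $w=\theta(h-c)$, where $c$ is the mean of $h$, and $\theta$ equals 1 on $D_{5/4}$ and vanishes on $\Omega\setminus D_{3/2}$. Then $\|\mathcal L_aw\|_p+\|\mathcal B_aw\|_p\lesssim1$.

The gradient of $w_1=\mathcal E_a*(1_\Omega\mathcal L_aw)$ is smooth and $O(1)$ near $\overline{D_1}$, and its boundary trace has $L^p$ norm $O(1)$. Choose a single layer potential $w_2$ with $\mathcal B_aw_2=\mathcal B_a(w-w_1)$, so that $\|N\nabla w_2\|_p\lesssim1$.

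The solution $w_3=w-w_1-w_2$ has zero data and $\langle\nabla w_3\rangle_{D_R}\lesssim R^{-(d-1)/p}$ for large $R$. Consequently
$$\|\nabla w_3\|_{L^{3p}(D_{R/2})}\lesssim R^{d/(3p)-(d-1)/p}\to0.$$
So $\nabla h=\nabla w_1+\nabla w_2$ in $D_1$, which proves $(P_p)$. ∎

## 6. Transfer to oscillating coefficients

**Theorem 9.** Assume $[A]<\infty$ and $(P_p)$ for some $p\ge2$. If $\mathcal Lu=F$ in $D(z,2r)$ and $\mathcal Bu=g$ on its base, then
$$\|N(1_{D(z,r)}\nabla u)\|_p\lesssim\|g\|_{L^p(\Delta(z,2r))}+\|\mathcal AF\|_p+r^{(d-1)/p}\langle\nabla u\rangle_{D(z,2r)}.$$

Extend $\nabla u$, $F$ and $g$ by zero. We work with the bounded functions
$$G_s(x)=\Big(s^{-d}\int_{B(x,s)}|\nabla u|^2\Big)^{1/2}.$$
The next proposition is the main step. In it, $c_1=c_1(d,L)$ is a small constant.

**Proposition 10.** For each dyadic $\kappa<1/8$ there is $\eta\in(0,\kappa)$ with the following property. Suppose that $s\le c_1$ is dyadic and $\sum_{s\le\lambda\le1}e(\lambda)\le\eta$. Let $\mathcal Lu=F$ in $D_8$ and $\mathcal Bu=g$ on $\Delta_8$. Put
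$$S=\|N(1_{D_8}G_s)\|_p,\qquad\mathcal D=\|g\|_p+\|\mathcal AF\|_p+\|\nabla u\|_{L^2(D_8)}.$$
Then
$$\|N(1_{D_{1/2}}G_s)\|_p\le C\kappa^{1/2}S+C_\kappa\mathcal D,$$
where $C$ is independent of $\kappa$ and $s$, and $C_\kappa$ is independent of $s$.

*Proof.* **Step 1: the decomposition.** Use the boxes $U_i=D(z_i,s)$ with $z_i\in s\mathbb Z^{d-1}$, and put $r_i=s$ for these. Add a Whitney family of balls $U_i=B(x_i,r_i)$ whose halves cover $\{t\ge s/4\}$. For these, $t(x_i)\ge s/4$, $r_i$ is dyadic and comparable to a small fixed multiple of $t(x_i)$, and $z_i=x_i'$. We arrange that $t$ stays within a factor 2 of $t(x_i)$ on each ball $8U_i$, and that all the sets $8U_i$ have bounded overlap.

Keep the finitely many pieces that meet $D_4$. Choose smooth $\zeta_i\ge0$, vanishing in $\Omega\setminus U_i$, with $\sum\zeta_i=1$ on $D_4$ and $|\nabla\zeta_i|\lesssim1/r_i$. On $2U_i$ we have $r_i\approx r(x):=\max(t(x),s)$. Call $i,j$ *neighbours* if $2U_i\cap2U_j\ne\emptyset$.

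Let $a_i,h_i,E_i,Y_i$ be given by Lemma 5, and let $a^0$ be the effective tensor at scale 1 and at the point $(0,\psi(0))$. By (1) and (2),
$$|a_i-a^0|\lesssim\eta,\qquad|a_i-a_j|\lesssim e(r_i)\quad\text{for neighbours}.\tag{12}$$

Let $I(z)=\{i:|z-z_i|\le C_1r_i\}$. Choose $C_1$ so large that, for every $x\in\Gamma(z)$, this set contains each $i$ for which $2U_i$ meets $B(x,s)$, together with its neighbours. Define
$$\mathbf E(z)=\max_{i\in I(z)}E_i,\qquad\mathbf Y(z)=\sum_{i\in I(z)}Y_i,\qquad\mathbf N=\sum_{\text{boxes}}N(1_{2U_i}\nabla h_i).$$
We claim that
$$\|\mathbf E\|_p\lesssim S,\quad\|\mathbf Y\|_p\lesssim\mathcal D,\quad\|\mathbf N\|_p\lesssim S+\mathcal D,\quad\sum_ir_i^d(E_i+Y_i)^2\lesssim\mathcal D^2.\tag{13}$$

For the first bound, cover $8U_i$ by $O((r_i/s)^d)$ balls $B(x,s)$ with $x\in D_8$ and $t(x)\approx r_i$, and change the aperture. For the second, change the aperture in $\mathcal A$ for the balls, and use Hölder's inequality and $p\ge2$ for the boxes. For the third, $(P_p)$ and bounded overlap give
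$$\|\mathbf N\|_p^p\lesssim\sum_{\text{boxes}}s^{d-1}(E_i+Y_i)^p\lesssim\|\mathbf E+\mathbf Y\|_p^p.$$
The fourth follows from bounded overlap and $\sum r_i^{d-1}Y_i^2\lesssim\|\mathbf Y\|_2^2\lesssim\mathcal D^2$.

**Step 2: neighbouring approximations nearly agree.** Put
$$W(x)=\max_{i,j:\ x\in2U_i\cap2U_j}\big(|\nabla h_i-\nabla h_j|+|a_i-a_j||\nabla h_i|\big)(x),$$
with $W=0$ where there are no such indices. We bound the expression inside the maximum in three ranges of $t(x)$.

- If $t(x)\ge2s$, both pieces are balls. By (9), (12) and Lemma 6, the expression is $\lesssim e(r_i)(E_i+E_j)+Y_i+Y_j$.
- If $\kappa s\le t(x)<2s$, apply Lemma 6 in $B(x,c\kappa s)$, using (7) with a parameter $\kappa'$. Choose $\kappa'$ small in terms of $\kappa$, and then $\eta$ small. Both the expression and $|h_i-h_j|(x)/s$ are then at most $\kappa(E_i+E_j)+C_\kappa(Y_i+Y_j)$.
- If $t(x)<\kappa s$, both pieces are boxes. The expression is $\lesssim\mathbf N(z)$ whenever $x\in\Gamma(z)$.

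Sum these bounds over dyadic heights. In the first range the factors $e(r_i)$ sum to $O(\eta)$. In the third, the weights $\lambda/s$ sum to $O(\kappa)$. Hence
$$\mathcal A(W/r)\lesssim\kappa\mathbf E+\kappa\mathbf N+C_\kappa\mathbf Y.\tag{14}$$
Integrating vertically down from height $\kappa s$ gives the same bound for $|h_i-h_j|/s$ on the common base of two boxes. Since $\sum\nabla\zeta_i=0$,
$$\Big|\sum_ih_i\otimes\nabla\zeta_i\Big|\lesssim\kappa\mathbf E+\kappa\mathbf N+C_\kappa\mathbf Y\qquad\text{on }\Delta_4.\tag{15}$$

**Step 3: gluing.** Choose a smooth cutoff $\theta$ that equals 1 on $D_3$ and vanishes on $\Omega\setminus D_{7/2}$. Let $c$ be the mean of $u$ on $D_4$, and set
$$H=\sum\zeta_i\nabla h_i,\qquad v=\sum\zeta_ih_i,\qquad Z=-\Phi_k^{a^0}*\big(\nu_k\nabla(\theta(v-c))\,d\sigma\big).$$
By Section 5, $Z=\nabla h$ for a solution of $\mathcal L_{a^0}h=0$ in $\Omega$. Also $NZ\in L^p$ by (10).

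Apply (11) to each $h_i$, with its own tensor $a_i$ and the cutoff $\theta\zeta_i$. Summing gives $\theta H=Z+R$, where $R=R_1+\dots+R_5$ and
$$\begin{aligned}
R_1&=\sum_i\Phi_k^{a_i}*(1_\Omega\theta\,\partial_k\zeta_i\,\nabla h_i),\\
R_2&=-\sum_i(\Phi_k^{a_i}-\Phi_k^{a^0})*(\nu_k\theta\zeta_i\nabla h_i\,d\sigma),\\
R_3&=\Phi_k^{a^0}*\Big(\nu_k\theta\sum_ih_i\otimes\nabla\zeta_i\,d\sigma\Big),\\
R_4&=\sum_i\Phi_k^{a_i}*(1_\Omega\zeta_i\,\partial_k\theta\,\nabla h_i),\\
R_5&=\Phi_k^{a^0}*\big(\nu_k(v-c)\otimes\nabla\theta\,d\sigma\big).
\end{aligned}$$

To separate the dependence on the tensor, cut off $\Phi_k^a$ in $a$ outside a neighbourhood of $\mathcal C$ and expand it in a Fourier series:
$$\Phi_k^a=\sum_\alpha\epsilon_\alpha(a)\,\Phi_{k,\alpha}.$$
Here the $\epsilon_\alpha$ are exponentials. The kernels $\Phi_{k,\alpha}$ are odd and homogeneous of degree $1-d$, and their norms decay faster than any power of $|\alpha|$. Because $\sum\nabla\zeta_i=0$,
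$$\Big|\sum_i\epsilon_\alpha(a_i)\,\partial_k\zeta_i\,\nabla h_i\Big|\lesssim(1+|\alpha|)\,W/r\qquad\text{in }D_4.$$
Lemma 7 therefore gives $\|NR_1\|_p\lesssim\|\mathcal A(W/r)\|_p$. The same expansion, with (10) and (12), gives $\|NR_2\|_p\lesssim\eta\|\mathbf N\|_p$. The term $R_3$ is controlled by (10) and (15).

The densities in $R_4$ and $R_5$ are supported at distance $\gtrsim1$ from $D_2$, and have total mass $O(\mathcal D)$. For $R_4$ this follows from (13). For $R_5$, use (13) and the trace estimates
$$\|u-c\|_{L^1(\Delta_4)}\lesssim\mathcal D,\qquad\|u-h_i\|_{L^1(\Delta(z_i,s))}\lesssim s^d(E_i+Y_i).$$
Thus $|R_4|+|R_5|\lesssim\mathcal D$ on $D_2$. Together with (13)–(15), this proves
$$\|N(1_{D_2}R)\|_p\lesssim\kappa S+C_\kappa\mathcal D.$$

On $D_2$ we have $\nabla h=H-R$. Since $\mathcal B_{a_i}h_i=0$ for every box, (12) gives
$$|\mathcal B_{a^0}h|\lesssim\eta\mathbf N+N(1_{D_2}R)\qquad\text{on }\Delta_2.$$
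Here weak and nontangential boundary data agree, by vertical translation and dominated convergence. Also, by (13) and $p\ge2$,
$$\|\nabla h\|_{L^2(D_2)}\lesssim\mathcal D+\|N(1_{D_2}R)\|_p.$$
Applying $(P_p)$ to $h$, we conclude that
$$\|N(1_{D_1}H)\|_p\lesssim\kappa S+C_\kappa\mathcal D.\tag{16}$$

**Step 4: returning to $u$.** Let $x\in D_{1/2}\cap\Gamma(z)$. Use Theorem 3 on the balls, and then (8) on all pieces. After decreasing $\eta$ if necessary,
$$G_s(x)\lesssim\max_{i:\,U_i\cap B(x,s)\ne\emptyset}\langle\nabla h_i\rangle_{2U_i}+\kappa\mathbf E(z)+C_\kappa\mathbf Y(z).$$
These pieces satisfy $2U_i\subset D_1$, and $|\nabla h_i|\le|H|+W$ on $2U_i$.

On a ball, $|H|$ is bounded by a wider-aperture version of $N(1_{D_1}H)(z)$, and Step 2 gives $W\lesssim\kappa\mathbf E(z)+C_\kappa\mathbf Y(z)$. On a box, the region $t<\kappa s$ has relative volume $O(\kappa)$, so Step 2 gives
$$\langle\nabla h_i\rangle_{2U_i}\lesssim\big\langle N(1_{D_1}H)+\kappa^{1/2}\mathbf N+\kappa\mathbf E+C_\kappa\mathbf Y\big\rangle_{\Delta(z_i,2s)}.$$
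Take $L^p$ norms, using $p\ge2$ for these averages. Then (13) and (16) finish the proof. ∎

**Proof of Theorem 9.** Normalize $r=1$ and $z=0$, and let $\mathcal D$ denote the right side of the claimed estimate.

*One range of scales.* We first find $\eta_0>0$ such that
$$\sum_{s\le\lambda\le1}e(\lambda)\le\eta_0\quad\Longrightarrow\quad\|N(1_{D_1}G_s)\|_p\lesssim\mathcal D.\tag{17}$$
Put $S(z,\lambda)=\|N(1_{D(z,\lambda)}G_s)\|_p$. Let $X$ be the supremum of $\lambda^{d/2}S(z,\lambda)$ over all $z$ and dyadic $\lambda$ with $D(z,2\lambda)\subset D_2$. It is finite because $G_s$ is bounded.

Fix such a box. If $s>c_1\lambda/16$, then $G_s\lesssim\lambda^{-d/2}\mathcal D$ directly. Otherwise, Theorem 3 gives this bound on the part of the box where $t\ge\lambda/32$. Cover the remaining part by a bounded number of boxes $D(z',\lambda/32)$ with $z'\in\Delta(z,\lambda)$. Proposition 10 at scale $\lambda/16$ gives
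$$S(z',\lambda/32)\le C\kappa^{1/2}S(z',\lambda/2)+C_\kappa\lambda^{-d/2}\mathcal D.$$
Since $D(z',\lambda)\subset D_2$, we obtain $X\le C\kappa^{1/2}X+C_\kappa\mathcal D$. Fixing $\kappa$ small proves (17).

*All scales.* Given dyadic $\lambda_0>s$, choose dyadic scales $\lambda_0>\lambda_1>\dots>\lambda_n=s$ as follows. From $\lambda_k$, descend as far as possible, but not below $s$, subject to
$$\sum_{\lambda_{k+1}\le\lambda\le\lambda_k}e(\lambda)\le\eta_0.$$
If no descent is possible, put $\lambda_{k+1}=\lambda_k/2$. Except at the last step, the sum of $e$ over $[\lambda_{k+1}/2,\lambda_k]$ exceeds $\eta_0$. Each scale lies in at most three such intervals. Hence
$$n\le n_0:=1+3\eta_0^{-1}\sum_\lambda e(\lambda).$$

Fix $\lambda_0$ comparable to a small multiple of $1/n_0$. Set $\tau_k=\frac32-\frac{k}{2n_0}$ and $X_k=\|N(1_{D_{\tau_k}}G_{\lambda_k})\|_p$. Clearly $X_0\lesssim\mathcal D$. We claim that
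$$X_{k+1}\lesssim X_k+\mathcal D.\tag{18}$$

Let $c=c(d,L)$ be small. If $\lambda_{k+1}\ge c\lambda_k$, then $G_{\lambda_{k+1}}\lesssim G_{\lambda_k}$ and (18) is immediate. Suppose $\lambda_{k+1}<c\lambda_k$. Where $t(x)\ge\lambda_k$, Theorem 3 gives
$$G_{\lambda_{k+1}}(x)\lesssim G_{\lambda_k}(x)+\lambda_k\sup_{B(x,2c\lambda_k)}|F|,$$
and the last term is controlled by a wider-aperture version of $\mathcal AF$.

Cover the rest of $D_{\tau_{k+1}}$ by boxes $D(z_j,\lambda_k)$ with $z_j\in\lambda_k\mathbb Z^{d-1}$. Apply (17), rescaled, in each box, and sum the $p$th powers. The data terms sum to $O(\mathcal D^p)$ by bounded overlap. As in the first bound of (13),
$$\sum_j\lambda_k^{d-1}\langle\nabla u\rangle_{D(z_j,2\lambda_k)}^p\lesssim X_k^p.$$
This proves (18).

After at most $n_0$ steps, we obtain $\|N(1_{D_1}G_s)\|_p\lesssim\mathcal D$ uniformly in $s$. Let $s\to0$, using Lebesgue differentiation and Fatou's lemma. ∎

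## 7. Proof of Theorem 1

Now $\Omega$ is bounded and $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. We use the cones $\Gamma(z)=\{|x-z|<C\delta(x)\}$ with $C$ large, and put
$$\mathcal AF(z)=\sum_\lambda\lambda\sup\{|F(x)|:x\in\Gamma(z),\ \lambda\le\delta(x)<2\lambda\}.$$

### Neumann and regularity problems for $p\ge2$

Cover $\partial\Omega$ by finitely many graph patches. If $\Omega$ is $C^1$, choose them with $L\le L_p$. Lemma 8, Theorem 9 and Theorem 3 give
$$\|N\nabla u\|_p\lesssim\|\mathcal Bu\|_p+\|\mathcal A(\mathcal Lu)\|_p+\|\nabla u\|_{L^2(\Omega)}\tag{19}$$
for all exponents $p\ge2$ in Theorem 1. The energy estimate bounds the last term and yields $(R_p)$ and $(N_p)$. Everything applies equally to $A^*$.

### The Dirichlet problem for $p'\le2$

We use duality with the Poisson problem, in the spirit of [MPT]. Let $\mathcal Lu=0$, with trace given by a Lipschitz function $f$ on $\overline\Omega$. For bounded $F$ with compact support in $\Omega$, solve $\mathcal L^*w=F$ in $H^1_0(\Omega)$. By (19) and the energy estimate, $\|N\nabla w\|_p\lesssim\|\mathcal AF\|_p$.

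Let $\theta_\varepsilon=(1-\delta/\varepsilon)_+$. For small $\varepsilon$, testing with $u-\theta_\varepsilon f$ gives
$$\int F\cdot u=-\int A^*\nabla w\cdot\nabla(\theta_\varepsilon f).$$
Letting $\varepsilon\to0$, we get
$$\Big|\int F\cdot u\Big|\lesssim\int_{\partial\Omega}N(\nabla w)|f|\lesssim\|\mathcal AF\|_p\|f\|_{p'}.\tag{20}$$

Take any finite family of Whitney cubes $Q$. For each $z$, select a cube meeting $\Gamma(z)$ on which the mean of $|u|$ is largest. Let $E_Q$ be the set of $z$ for which $Q$ is selected. Given $0\le\varphi\in L^p(\partial\Omega)$, put
$$F=\sum_Q\Big(\int_{E_Q}\varphi\Big)\frac{1_Q}{|Q|}\frac u{|u|}.$$
For every $\chi\ge0$ we have $\int\chi\,\mathcal AF\lesssim\int\varphi\,\mathcal M\chi$. Therefore $\|\mathcal AF\|_p\lesssim\|\varphi\|_p$.

So (20) bounds, in $L^{p'}$, the nontangential maximal function of the Whitney means of $|u|$. By Theorem 3 and Caccioppoli's inequality, $|u|$ is locally bounded by its $L^2$ means, and hence by its $L^1$ means. This proves $(D_{p'})$.

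### The remaining exponents

In all remaining cases there is $\beta<1$ with the following property. If $w$ solves $\mathcal Lw=0$ or $\mathcal L^*w=0$ in $\Omega\cap B(z,R)$, with zero data on $\partial\Omega\cap B(z,R)$ and $z\in\partial\Omega$, then
$$\langle\nabla w\rangle_{\Omega\cap B(z,r)}\lesssim(R/r)^\beta\langle\nabla w\rangle_{\Omega\cap B(z,R)}\qquad(r<R\lesssim1).\tag{21}$$
For $m=1$ this is the De Giorgi–Nash estimate. If $d\le3$ or $\Omega$ is $C^1$, Theorem 9 holds for some $p>d-1$ and gives (21) with $\beta=(d-1)/p$. We now follow the classical scheme of [DK].

*Dirichlet problem.* Let $x\in\Gamma(z)$ and $r=\delta(x)$. Use a Lipschitz partition of unity to write $f=\sum f_j$, with $f_0$ supported within distance $O(r)$ of $z$ and $f_j$ at distance comparable to $2^jr$. Let $u_j$ be the corresponding solutions. By $(D_2)$,
$$\langle u_j\rangle_{\Omega\cap B(z,C2^jr)}\lesssim\mathcal M(|f|^2)(z)^{1/2}.$$
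Caccioppoli's inequality, (21), Poincaré's inequality and Theorem 3 then give
$$|u_j(x)|\lesssim2^{-j(1-\beta)}\mathcal M(|f|^2)(z)^{1/2}.$$
Summing proves $(D_q)$ for every $q>2$.

*Neumann and regularity problems.* An *atom* is a boundary datum supported in $B(z,r)$ for which $|\mathcal Bu|\le r^{1-d}$. In the Neumann case it must also have mean zero. Let $u$ be the corresponding solution. We show that $\|N\nabla u\|_1\lesssim1$. For $r\gtrsim1$ this follows from the $L^2$ estimate, so assume that $r$ is small.

Let $R\ge Cr$, and let $G\in L^2(\Omega)$ vanish in $B(z,R)$. Solve
$$\int A^*\nabla w\cdot\nabla\varphi=\int G\cdot\nabla\varphi,$$
with $w,\varphi\in H^1$ in the Neumann case and $w,\varphi\in H_0^1$ in the regularity case.

In the first case, $\int G\cdot\nabla u=\int_{\partial\Omega}\mathcal Bu\cdot(w-c)$ for any constant $c$. In the second, $\int G\cdot\nabla u=-\int A^*\nabla w\cdot\nabla\tilde f$, where $\tilde f$ extends the atom, is supported in $B(z,Cr)$, and has $|\nabla\tilde f|\lesssim r^{1-d}$. In both cases (21) gives
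$$\Big|\int G\cdot\nabla u\Big|\lesssim r\langle\nabla w\rangle_{\Omega\cap B(z,Cr)}\lesssim r(R/r)^\beta R^{-d/2}\|G\|_2.$$
Thus $\|\nabla u\|_{L^2(\Omega\setminus B(z,R))}\lesssim(r/R)^{1-\beta}R^{1-d/2}$. Theorem 9 with $p=2$ and Theorem 3 now yield
$$\int_{\partial\Omega\cap\{R\le|y-z|\le2R\}}N\nabla u\lesssim(r/R)^{1-\beta}.$$
Sum over dyadic $R$, and use the $L^2$ estimate near $z$. This gives $\|N\nabla u\|_1\lesssim1$.

Finally we interpolate. For general data let $O_k=\{\mathcal M(\mathcal Bu)>2^k\}$, for $2^k\ge C\|\mathcal Bu\|_p$. Truncate the datum at height $2^k$. Use the Calderón–Zygmund good part in the Neumann case, and the Lipschitz truncation in the regularity case. By a Whitney decomposition of $O_k$, the difference of consecutive truncations is a sum of atoms whose coefficients have total size $O(2^k|O_k|)$. The $L^2$ and atomic estimates therefore give
$$|\{N\nabla u>2^k\}|\lesssim2^{-2k}\int_{\partial\Omega}\min\big(\mathcal M(\mathcal Bu),2^k\big)^2+2^{-k}\sum_{j\ge k}2^j|O_j|.$$
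Multiply by $2^{kp}$ and sum. The lower levels contribute $O(\|\mathcal Bu\|_p^p)$, since $\partial\Omega$ has finite measure. This proves $(N_p)$ and $(R_p)$ for $1<p<2$, and completes the proof of Theorem 1. ∎
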